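# Exact Spin Dynamics inside the Haldane Gap of a Hole Doped S=1 Chain at Large Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin dynamics of one mobile S=1/2 hole in the S=1 Heisenberg chain, the one band model for $\rm Y_{2-x}Ca_xBaNiO_5$, is obtained exactly for $t/J\to\infty$. The hole polarizes $L\propto(t/J)^{1/3}$ sites. We prove that at $q\sim1/L$ the structure factor $S(q,\omega)$ converges to the spectral measure of an explicit differential operator. It is a continuum with threshold $(1-e_0)J/24\simeq0.100J$, where $e_0J$ is the energy per site of the undoped chain. This is about a quarter of the Haldane gap. The small-$q$ line shape is found in closed form. The in-gap weight per hole diverges with $t/J$, uniformly in the chain length.

---

The S=1 Heisenberg chain is a spin liquid with an excitation gap [1]. Numerically, its energy per site is $e_0J=-1.4015J$ and its gap is $\Delta_H=0.4105J$ [2]. The existence of the gap was recently proved [3]. When holes are introduced into the chains of $\rm Y_2BaNiO_5$, neutron scattering finds new magnetic states below $\Delta_H$ [4]. Dagotto, Riera, Sandvik and Moreo [5] described these holes as mobile S=1/2 objects and found in-gap weight by diagonalizing a 12-site ring. They noticed that the low-lying splittings stay a fraction of $J$ even for $t>J$, and that a ferromagnetic cloud forms as $t$ grows.

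Other studies of this problem have treated slow holes [6], or have been numerical [7]. Saturated ferromagnetism is proved at $J=0$ [8]. At small $J>0$ the cloud is Nagaev's ferromagnetic polaron, whose size and motion have been studied variationally and numerically [9]. It is also known that double exchange gives a spin stiffness proportional to the kinetic energy [10]. To our knowledge, no exact result for the in-gap spectrum of a fast hole is available. In this paper that spectrum is derived at large $t/J$, with no semiclassical or one-magnon approximation.

We take the Hamiltonian of Ref. [5], for one hole on an open chain of $N$ sites [11]:
$$
H=J\sum_{\langle xx'\rangle}{\bf S}_x\cdot{\bf S}_{x'}-t\sum_{\langle xx'\rangle}P_{xx'}\big(\hat{\bf S}_x\cdot\hat{\bf S}_{x'}+\tfrac12\big).\tag{1}
$$
The first term couples S=1 sites. The second acts on the links of the hole, and $P_{xx'}$ interchanges the two sites. Let $\Psi$ be any normalized ground state that is real in the $S^z$ basis, with energy $E_0$, and put $K=H-E_0$. Let ${\bf S}_q=\sum_xe^{iqx}{\bf S}_x$, the hole spin included. The structure factor per hole is $S(q,\omega)=\langle\Psi,{\bf S}_q^\dagger\cdot\delta(\omega-K)\,{\bf S}_q\Psi\rangle$. Define
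$$
\varepsilon=1-e_0,\qquad L=\Big(\frac{2\pi^2t}{\varepsilon J}\Big)^{1/3},\qquad \omega_0=\frac{\varepsilon J}{24},\qquad
\mathcal L=-4\omega_0\,\frac{d}{du}\sin^2u\,\frac{d}{du},\tag{2}
$$
where $\mathcal L$ acts in $L^2((0,\pi),du/\pi)$.

The substitution $\eta=\ln\tan(u/2)$, $f=F\cosh^{1/2}\eta$ turns $\mathcal L/4\omega_0$ into $-\partial_\eta^2+\frac14-\frac34\,{\rm sech}^2\eta$ on the line. Hence $C_c^\infty(0,\pi)$ is a core for $\mathcal L^{k/2}$, $k=1,2,3$. This operator equals $a^\dagger a$ with $a=\partial_\eta+\frac12\tanh\eta$, while $aa^\dagger=-\partial_\eta^2+\frac14+\frac14{\rm sech}^2\eta$. The spectrum of $\mathcal L$ therefore consists of the zero mode $f=1$ and the continuum $[\omega_0,\infty)$.

Our main result is the following.

**Theorem.** *Let $t/J\to\infty$ with $N\ge L$, and let $\theta\in C_c^\infty(0,\infty)$ be real.*

*(i) If $NJ/t\to0$, then for every real $\kappa$*
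$$
\frac1L\int d\omega\,\theta(\omega)^2\,S(\pi\kappa/L,\omega)\ \longrightarrow\ \|\theta(\mathcal L)\,e^{i\kappa u}\|^2 .\tag{3}
$$
*(ii) If $\theta$ does not vanish identically on $(\omega_0,\infty)$, then, uniformly in $N\geq L$,*
$$
\int_{-\pi}^{\pi}\frac{dq}{2\pi}\int d\omega\,\theta(\omega)^2\,S(q,\omega)\ \longrightarrow\ \infty .\tag{4}
$$

Numerically $\omega_0\simeq0.100J$. The valence-bond state [12] and the three-site cluster give $-\frac32\le e_0\le-\frac43$, so that rigorously $0.097<\omega_0/J<0.105$. The Haldane gap is not used in the proof.

We first locate the polaron, then derive an equation of motion for its spin waves, and finally compute their weight. From now on $J=1$, so $t\sim L^3$. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on fixed test functions, but never on $t$ or $N$. We write $G=(1+K)^{-1}$ and $Q(\phi)=\langle\phi,(1+K)\phi\rangle$.

To represent the hopping, split each S=1 into a symmetrized pair of spins 1/2 and label all spins ${\bf s}_1,\dots,{\bf s}_{2N-1}$ from left to right [12]. With the hole at $j$, a site $x<j$ holds the spins $2x-1,2x$, the hole holds $2j-1$, and a site $x>j$ holds $2x-2,2x-1$. A state is then a sequence $\phi_j\in V_j$, where $V_j\subset(\mathbb C^2)^{\otimes(2N-1)}$ is the subspace symmetric within each site. We set $\phi_j=0$ for $j\notin[1,N]$, and $P_{yz}$ now denotes the transposition of spins $y$ and $z$.

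A hop is the orthogonal projection of $V_j$ onto $V_{j+1}$. Indeed, on $V_j$ the projector $(1+P_{2j-1,2j})/2$ equals the site interchange $P_{2j-1,2j+1}$ when the link has spin 3/2. It equals $-\frac12P_{2j-1,2j+1}$ when the link has spin 1/2, since the three transpositions then add to zero. The factors $1$ and $-\frac12$ are the eigenvalues of $\hat{\bf S}\cdot\hat{\bf S}+\frac12$. The kinetic energy is thus
$$
-2t\|\phi\|^2+t\sum_j\|\nabla\phi_j\|^2,\qquad \nabla\phi_j=\phi_{j+1}-\phi_j .\tag{5}
$$

One consequence will be used twice. Let $\chi_j\in V_j$ on an interval of $j$, and put $\sigma=\sum_j\|\nabla\chi_j\|$. The transposition $P_{2x-1,2x}$ fixes $\chi_{x+1}$, and $P_{2x,2x+1}$ fixes $\chi_x$. Apply the factors of a cycle $P_{y,y+1}P_{y+1,y+2}\cdots P_{z-1,z}$ one at a time, each time replacing the vector by the one which that factor fixes. The errors add up to $O(\sigma)$. A transposition is a product of two such cycles or their inverses, and a permutation of $r$ consecutive spins is a product of at most $r$. For spins inside the interval, therefore,
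$$
\|(1-P_{yz})\chi_j\|\lesssim\sigma,\qquad \|(1-\Pi)\chi_j\|\lesssim r\sigma ,\tag{6}
$$
where $\Pi$ symmetrizes $r$ consecutive spins.

The ends of the polaron can be located through the exchange energy. Let $E(m)$ be the ground state energy of $m$ undoped sites. It is subadditive, because two blocks can be rotated to make their coupling nonpositive. Also $E(m)-2$ is superadditive. Hence $me_0\le E(m)\le me_0+2$. On S=1 links put $h_x=1-{\bf S}_x\cdot{\bf S}_{x+1}$, and for the hole at $j$ define
$$
X=\varepsilon^{-1}\sum_{x\le j-2}h_x,\qquad Y=N-\varepsilon^{-1}\sum_{x\ge j+1}h_x .
$$
These operators commute with each other and with the exchange term $H_J$, and
$$
X\le j-1,\qquad Y\ge j,\qquad H_J=Ne_0+\varepsilon(Y-X)+O(1).\tag{7}
$$
Each $h_x$ is a sum of four terms $(1-P_{yz})/2$ on four consecutive spins. It annihilates states symmetric in those spins.

Let $\Pi_r$ symmetrize the spins with $|y-2j+1|\le r$, with $\Pi_r=1$ for $r\le0$. Misalignment near the hole is measured by
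$$
B(\phi)=\sum_j\sum_{r\ge1}r^{-8}\|(1-\Pi_r)\phi_j\|^2 .
$$
Consider a hopping form $\langle w,T\phi\rangle=\sum_jc_j(\langle w_{j+1},\phi_j\rangle+\langle w_j,\phi_{j+1}\rangle)$ with real $|c_j|\le1$. A hop changes $X$ and $Y$ by one term $h_x/\varepsilon$ each. Any commutator $T'$ of $T$ with one, two or three factors $X,Y$ is therefore given by polynomials, without constant term, in the $h_x$ near the hole. Thus
$$
|\langle w,T'\phi\rangle|\lesssim B(w)^{1/2}B(\phi)^{1/2}.\tag{8}
$$
We also need, for $\phi_{ss'}=e^{i(sX+s'Y)}\phi$,
$$
B(\phi_{ss'})\lesssim(1+|s|+|s'|)^8B(\phi).\tag{9}
$$
To see this, note that $X$ maps the range of $\Pi_{r+3}$ into that of $\Pi_r$, and that $[X,\Pi_r]$ is bounded. Hence $|\langle[X,\Pi_r]\rangle|\lesssim\langle\Pi_{r-3}-\Pi_{r+3}\rangle$, and likewise for $Y$. Replace $r^{-8}$ in $B$ by $(r+\lambda)^{-8}$, with $\lambda\ge1$. Summation by parts shows that the new form grows at a relative rate $O(1/\lambda)$. The choice $\lambda=1+|s|+|s'|$ gives Eq. (9).

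Next we determine the energy to order $J$, using a variant of IMS localization [13]. Take an even, real $F_1\in C_c^\infty(-1,1)$ with $\int F_1^2=1$. For an integer $R\ge1$ put $F(s)=R^{-1/2}F_1(s/R)$ and $\phi^{ab}=F(X-a)F(Y-b)\phi$.

For any operator $O$, the integral $\iint\langle\phi^{ab},O\phi^{ab}\rangle\,da\,db$ is the average of $\langle\phi_{ss'},O\phi_{ss'}\rangle$ with probability density $|\hat F(s)\hat F(s')|^2$. This density is even, decays rapidly, and has width $1/R$. Taylor's formula with Eqs. (8) and (9) gives
$$
\Big|\langle\phi,T\phi\rangle-\iint\langle\phi^{ab},T\phi^{ab}\rangle\Big|\lesssim R^{-2}B(\phi),\qquad B(\phi)\lesssim\iint B(\phi^{ab}),\tag{10}
$$
with constants independent of $R$. The second bound uses Eq. (9) backwards for $|s|,|s'|\le1$.

By Eq. (7), $\phi^{ab}_j$ vanishes unless $j_-+1<j<j_+-1$, where $j_-=\lfloor a\rfloor-R-1$ and $j_+=\lceil b\rceil+R+1$. Put $m=j_+-j_-$. The lowest Dirichlet mode of this interval is $\varphi_j=\sin[\pi(j-j_-)/m]$, with eigenvalue $\lambda_m=4\sin^2(\pi/2m)\ge\pi^2/(m+1)^2$. Writing $\phi_j^{ab}=\varphi_j\chi_j$, the excess kinetic energy is
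$$
\mathcal E(\phi^{ab})=\sum_j\|\nabla\phi^{ab}_j\|^2-\lambda_m\|\phi^{ab}\|^2=\sum_j\varphi_j\varphi_{j+1}\|\nabla\chi_j\|^2 .
$$
Concavity gives $\varphi_j\le(1+|j-j'|)\varphi_{j'}$ inside the interval. Equation (6) and the Cauchy–Schwarz inequality then give $\sum_j\|(1-\Pi_r)\phi_j^{ab}\|^2\lesssim r^6\mathcal E$. Hence $B(\phi^{ab})\lesssim\mathcal E(\phi^{ab})$.

Define $E_*=Ne_0-2t+\frac32\varepsilon L$ and
$$
U=\frac{t\pi^2}{(m+1)^2}+\varepsilon(m+1)-\tfrac32\varepsilon L=\frac{\varepsilon(m+1-L)^2(2m+2+L)}{2(m+1)^2}.
$$
Note that $\min(|m-L|,L)^2\lesssim1+LU$ and $\lambda_m\lesssim L^{-2}+L^{-3}U$. Equations (5), (7) and (10) yield
$$
\langle\phi,(H-E_*)\phi\rangle\ge\iint\big[t\mathcal E(\phi^{ab})+U\|\phi^{ab}\|^2\big]-O(R)\|\phi\|^2-O(R^{-2})\,tB(\phi).
$$
Fix $R$ so large that the last term is absorbed by half of the first. For an upper bound, polarize the first $\lfloor L\rfloor$ sites, put the hole in their lowest mode, and put the remaining sites in their ground state. This state has energy at most $E_*+O(1)$. Thus $E_0=E_*+O(1)$, and for every $\phi$
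$$
tB(\phi)+\iint\big[t\mathcal E(\phi^{ab})+U\|\phi^{ab}\|^2\big]\lesssim Q(\phi).\tag{11}
$$
Write ${\rm ad}\,O=[X,O]$. By Eqs. (8) and (11), for $k\le3$,
$$
\|G^{-1/2}({\rm ad}^kG)\,G^{-1/2}\|\lesssim1,\qquad\|{\rm ad}^k\theta(K)\|\lesssim1 .\tag{12}
$$
The second bound follows from the first by Fourier expanding $\theta(K)$ as a smooth function of $G$.

Let us now describe the low energy states of a polaron whose left end is near a given $\xi\in\mathbb R$. Set
$$
\ell=L^{3/5},\quad\delta=L^{-1/3},\quad Z=\frac{X-\xi}{\ell},\quad\|w\|_*^2=Q(w)+\|Zw\|^2,\quad u_j=\frac{\pi(j-\xi)}L .
$$
Let $\psi_j=\sqrt{2/L}\,\sin u_j$ for $0<u_j<\pi$, and $\psi_j=0$ otherwise. Put $\hat w_j=w_j/\psi_j$, and let $\bar w$ be its value at the midpoint. We claim that $\|w\|_*\le1$ implies
$$
\sum_j\|w_j-\psi_j\bar w\|^2\lesssim\delta^2,\qquad\sum_{u_j\in I}\|\nabla\hat w_j\|\lesssim\delta ,\tag{13}
$$
for any fixed compact interval $I\subset(0,\pi)$.

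To prove this, let $M(w)$ be the squared norm of $w$ outside $\xi+1<j<\xi+L-1$, and let
$$
\Omega(w)=\sum_j\|w_{j+1}\sin u_j-w_j\sin u_{j+1}\|^2 .
$$
For a piece $w^{ab}$ put $\Delta=|j_--\xi|+|m-L|$. Then
$$
\Omega(w^{ab})+L^{-2}M(w^{ab})\lesssim\mathcal E(w^{ab})+L^{-4}\big[1+LU+\min(\Delta,L)^2\big]\|w^{ab}\|^2 .\tag{14}
$$
For $\Delta>L/2$ this follows by bounding the left side by a multiple of $\sum\|\nabla w_j^{ab}\|^2+L^{-2}\|w^{ab}\|^2$.

For $\Delta\le L/2$, split $w^{ab}$ into its component along $\varphi$ and a remainder. The second Dirichlet eigenvalue is at least $2\lambda_m$. The remainder therefore has squared gradient at most $2\mathcal E$ and squared norm $O(L^2\mathcal E)$. On $[j_-,j_+]$ the difference $\varphi_j-\sin u_j$ is $O(\Delta/L)$ and its gradient is $O(\Delta/L^2)$. The normalized mode thus has $\Omega\lesssim\Delta^2/L^4$ and $M\lesssim(1+\Delta)^2/L^2$. This proves Eq. (14).

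Now integrate over $a,b$, using Eqs. (10) and (11) and the fact that $|j_--X|=O(1)$ on each piece. The result is $\Omega(w)+L^{-2}M(w)\lesssim\ell^2/L^4$. Inside the polaron, the terms of $\Omega$ are $(2/L)\sin^2u_j\sin^2u_{j+1}\|\nabla\hat w_j\|^2$. Sum $\|\nabla\hat w_j\|$ from the midpoint to a distance $d\ge1$ from an end. By Cauchy–Schwarz this sum is $O((\ell^2L/d^3)^{1/2})$. Since $\psi_j^2\lesssim d^2/L^3$ and $(\ell/L)^2\ln L\lesssim\delta^2$, Eq. (13) follows.

Call $\xi$ admissible if $[\xi+L^{9/10},\xi+L-L^{9/10}]\subset[1,N]$. For other $\xi$, a fraction $\gtrsim L^{-3/10}$ of the weight of $\psi$ lies off the chain. Equation (13) then gives $\|w\|\lesssim L^{3/20}\delta\|w\|_*=o(1)\|w\|_*$.

For admissible $\xi$, Eqs. (6) and (13) show that any transposition of two interior spins moves $\bar w$ and $\hat w_j$ ($u_j\in I$) by $O(\delta)$. Take bounded real coefficients $c_y$ supported in the interior, with $\sum c_y=0$. From ${\bf s}_y\cdot{\bf s}_z=\frac14-\frac12(1-P_{yz})$ we get
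$$
\Big\|\sum_yc_y{\bf s}_y\bar w\Big\|^2=\tfrac12\sum_yc_y^2\|\bar w\|^2-\tfrac14\sum_{y\ne z}c_yc_z\|(1-P_{yz})\bar w\|^2\lesssim L^2\delta^2 .\tag{15}
$$

Fix a nonzero $\nu\ge0$ in $C_c^\infty(0,\pi)$. The spin waves and the direction of the polaron are described by
$$
{\bf A}_f=L^{-1/2}\sum_xf(u_x){\bf S}_x,\qquad{\bf n}=\sum_x\nu(u_x){\bf S}_x\Big/\sum_x\nu(u_x).
$$
Up to $O(1/L)$, ${\bf n}$ equals the $j$-independent operator $\bar{\bf n}=2\sum_yp_y{\bf s}_y$, where $p_y\propto\nu(u_{y/2})$ and $\sum p_y=1$. Similarly, for real $g\in C_c^\infty(0,\pi)$, ${\bf A}_g$ equals $L^{-1/2}\sum_yg(u_{y/2}){\bf s}_y$ up to $O(L^{-1/2})$. Also $\bar{\bf n}\cdot{\bf s}_y=\frac12-\sum_zp_z(1-P_{yz})+O(1/L)$. Equations (13) and (15) then give, for $\|w\|_*\le1$,
$$
\begin{gathered}
\|(1-{\bf n}^2)w\|\lesssim\delta,\qquad\Big\|\Big({\bf n}\cdot\frac1L\sum_xg(u_x)^2{\bf S}_x-\|g\|^2\Big)w\Big\|\lesssim\delta,\\
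\|{\bf A}_gw\|\lesssim\sqrt L\,\delta\quad\text{if }\textstyle\int g=0 .
\end{gathered}\tag{16}
$$

We now derive the equation of motion. Let $f\in C_c^\infty(0,\pi)$ be real and put $g=\mathcal Lf$, so that $\int g=0$. As in homogenization theory [14], ${\bf A}_f$ needs a small corrector. The appropriate one displaces every spin toward the hole by one third of a lattice spacing:
$$
\tilde{\bf A}_f=L^{-1/2}\Big[\sum_xf\big(u_{x+{\rm sgn}(j-x)/3}\big){\bf S}_x-\tfrac16f(u_j)\,{\bf n}\Big]={\bf A}_f+O(L^{-1/2}).
$$
We claim that, for admissible $\xi$ and $\|w\|_*,\|\phi\|_*\le1$,
$$
\big\langle w,\big([H,\tilde{\bf A}_f]-i\,{\bf n}\times{\bf A}_g\big)\phi\big\rangle=O(\sqrt L\,\delta^2)=O(L^{-1/6}).\tag{17}
$$
Below, $\simeq$ means equality up to this error.

The exchange term contributes $O(L)$ local commutators of size $L^{-3/2}$, and is negligible. In a hop $j\to j+1$, the displaced positions of the spins $2j-1,2j,2j+1$ change by $\frac13,-\frac13,\frac13$, and no others change. With $\boldsymbol\tau_y={\bf s}_y-\bar{\bf n}/2$, the operator $\tilde{\bf A}_f$ therefore changes by
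$$
{\bf D}_j=\tfrac\pi3L^{-3/2}f'(u_j)\,\boldsymbol\tau+O(L^{-5/2}),\qquad\boldsymbol\tau=\boldsymbol\tau_{2j-1}-\boldsymbol\tau_{2j}+\boldsymbol\tau_{2j+1}.
$$
The kinetic part of the commutator is $t\sum_j(\langle w_{j+1},{\bf D}_j\phi_j\rangle-\langle w_j,{\bf D}_j\phi_{j+1}\rangle)$. Inserting $t=\varepsilon L^3/2\pi^2$ and $\gamma=f'\sin^2u$, and using Eq. (13),
$$
\langle w,[H,\tilde{\bf A}_f]\phi\rangle\simeq\frac{\varepsilon\sqrt L}{3\pi}\sum_j\gamma(u_j)\Big[\langle\nabla\hat w_j,\boldsymbol\tau\hat\phi_j\rangle-\langle\hat w_j,\boldsymbol\tau\nabla\hat\phi_j\rangle\Big].\tag{18}
$$

The bracket is nearly a total difference. Put $\boldsymbol\rho_y=i\bar{\bf n}\times{\bf s}_y$, and define $\boldsymbol\rho$ as $\boldsymbol\tau$ was defined. Average over $z$, with weights $p_z$, the spin-1/2 identity
$$
2i\,{\bf s}_z\times{\bf s}_y=({\bf s}_y-{\bf s}_z)P_{yz}=-P_{yz}({\bf s}_y-{\bf s}_z).
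$$
This gives $\boldsymbol\rho_y\hat\phi_j=\boldsymbol\tau_y\hat\phi_j+O(\delta)$ and $\boldsymbol\rho_y^\dagger\hat w_j=-\boldsymbol\tau_y\hat w_j+O(\delta)$. The same relations hold for $\bar\phi$ and $\bar w$. The bracket in Eq. (18) is therefore
$$
\langle\hat w_{j+1},\boldsymbol\rho\hat\phi_{j+1}\rangle-\langle\hat w_j,\boldsymbol\rho\hat\phi_j\rangle+O(\delta)\big(\|\nabla\hat w_j\|+\|\nabla\hat\phi_j\|\big).
$$
If $y$ and $y+1$ share a site, $\boldsymbol\rho_y-\boldsymbol\rho_{y+1}$ has matrix elements $O(L^{-2})$, by the symmetry of the pair and $|p_y-p_{y+1}|\lesssim L^{-2}$. The first two terms thus reduce to ${\bf M}_{j+1}-{\bf M}_j$, where ${\bf M}_j=\langle\hat w_j,\boldsymbol\rho_{2j-1}\hat\phi_j\rangle$.

Sum by parts and use $g=-\varepsilon\gamma'/6$. This gives
$$
\langle w,[H,\tilde{\bf A}_f]\phi\rangle\simeq\frac2{\sqrt L}\sum_jg(u_j){\bf M}_j\simeq\frac1{\sqrt L}\sum_jg(u_j)\langle\hat w_j,(\boldsymbol\rho_{2j-1}+\boldsymbol\rho_{2j})\hat\phi_j\rangle .
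$$
The second step uses the pair symmetry in $V_{j+1}$, at a cost $O(\|\nabla\hat w_j\|+\|\nabla\hat\phi_j\|+L^{-2})$ per term.

It remains to replace $\hat w_j,\hat\phi_j$ by $\bar w,\bar\phi$. Terms containing both differences are $O(\delta^2)$ each. For terms containing one difference, sum by parts once more. By Eq. (15), every partial sum of $\sum_yg(u_{y/2})\boldsymbol\rho_y\bar\phi$ has norm $O(L\delta)$, and likewise for the adjoint acting on $\bar w$. The total variations of $\hat w$ and $\hat\phi$ are $O(\delta)$. We arrive at $\langle\bar w,{\bf O}\bar\phi\rangle$, where
$$
{\bf O}=L^{-1/2}\sum_yg(u_{y/2})\boldsymbol\rho_y=i\,{\bf n}\times{\bf A}_g+O(L^{-1/2}).
$$
Since $\|{\bf O}\|\lesssim\sqrt L$ and $\|{\bf O}\bar\phi\|,\|{\bf O}^\dagger\bar w\|\lesssim\sqrt L\delta$, Eq. (13) gives $\langle\bar w,{\bf O}\bar\phi\rangle\simeq\langle w,{\bf O}\phi\rangle$. This proves Eq. (17).

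In the ground state the polaron may be delocalized, so we resolve $\Psi$ according to its position. Let $W=(1+iZ)^{-1}$ and $\Phi(\xi)=(8/3\pi\ell)^{1/2}W^3\Psi$. The map $\Psi\mapsto\Phi$ is an isometry if squared norms are integrated over $\xi$, as they will be from now on. The identity
$$
W^3OW^{-3}=\sum_{k=0}^3\binom3k\Big(\frac{-iW}{\ell}\Big)^k{\rm ad}^kO\tag{19}
$$
shows that this map asymptotically commutes with any $O$ for which ${\rm ad}^kO=o(\ell^k)$, $k=1,2,3$. Taking $O=G$ and using Eq. (12),
$$
\|(1-G)\Phi\|\lesssim1/\ell,\qquad\|G\Phi\|_*+\|ZG\Phi\|_*\lesssim1 .\tag{20}
$$
The nonadmissible $\xi$ therefore carry vanishing weight, and we discard them.

A bound that is uniform in $f$ comes from the twist argument [15]. Expand $e^{\pm iA^\alpha_f}He^{\mp iA^\alpha_f}\ge E_0$ to first order and estimate the remainder link by link. Each link term conserves the spin of its link, so its remainder is quadratic in $L^{-1/2}[f(u_{x+1})-f(u_x)]$. For a constant $c$ we obtain
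$$
\pm i[H,A_f^\alpha]\le K+c\,f'(u_j)^2+o(1).\tag{21}
$$
This holds for real $f\in C_c^\infty(0,\pi)$ and any $N$. If $N=o(L^3)$, it holds for all real $f$ on the line with bounded $f'$ and $f''$.

Define ${\bf C}_f=[{\bf A}_f,G]=G[H,{\bf A}_f]G$ and $\boldsymbol\zeta_f={\bf C}_f\Phi$. By Eq. (21), $G^{-1/2}{\bf C}_fG^{-1/2}$ is bounded. In particular $\|[{\bf n},G]\|\lesssim L^{-1/2}$. By Eq. (13) the hole density is asymptotically $\psi_j^2$, so Eqs. (20) and (21) give
$$
\limsup\|\boldsymbol\zeta_f\|^2\lesssim\int_0^\pi f'(u)^2\sin^2u\,du ,\tag{22}
$$
with a constant independent of $f$.

Let $\mathcal R=i\,{\bf n}\times$, a self-adjoint operator on vector-valued states. Take again real $f\in C_c^\infty(0,\pi)$ and $g=\mathcal Lf$, and put ${\bf v}={\bf A}_gG\Phi$. The operators $GW$ and $GW^\dagger$ map unit vectors to vectors with $\|\cdot\|_*\lesssim1$. Equation (17) thus says that $O={\bf C}_f-G\mathcal R{\bf A}_gG$ satisfies $\|WOW\|\to0$. Since $\|[O,W]\|\lesssim\sqrt L/\ell\to0$, also $\|OW^2\|\to0$, and therefore $O\Phi\to0$. Moreover $(1-G){\bf v}=\boldsymbol\zeta_g+o(1)$ by Eq. (20), and $\|{\bf v}\|\lesssim\sqrt L\delta$ by Eq. (16). Hence
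$$
G\,\mathcal R{\bf v}=\boldsymbol\zeta_f+o(1),\qquad(1-G)\,\mathcal R{\bf v}=\mathcal R\boldsymbol\zeta_g+o(1).\tag{23}
$$
Adding these shows that $\mathcal R{\bf v}$ is bounded.

We also have $\|{\bf v}\|_*\lesssim\sqrt L\delta$. Indeed, $K{\bf v}=[H,{\bf A}_g]G\Phi+{\bf A}_g(1-G)\Phi$ gives $\langle{\bf v},K{\bf v}\rangle\lesssim Q({\bf v})^{1/2}$. The vector $Z{\bf v}={\bf A}_gZG\Phi+o(1)$ is controlled by Eqs. (16) and (20). A further use of Eq. (16) gives $(1-{\bf n}^2){\bf v}\to0$, and so $(1-{\bf n}^2)\boldsymbol\zeta_g\to0$.

The spectral weight is fixed by the spin algebra. We have ${\bf A}_g\times{\bf A}_g=iL^{-1}\sum_xg(u_x)^2{\bf S}_x$ and $[A_g^\alpha,n^\beta]=O(L^{-1/2})$. With Eq. (16), these give $\langle{\bf v},\mathcal R{\bf v}\rangle\to\|g\|^2$. Since $\mathcal R^3=\mathcal R{\bf n}^2+O(1/L)$ and $\mathcal R{\bf v}$ is bounded,
$$
\langle\mathcal R{\bf v},\mathcal R^2{\bf v}\rangle\to\|\mathcal Lf\|^2 .\tag{24}
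$$

Now pass to the limit along an arbitrary free ultrafilter. That is, work in the Hilbert space of bounded sequences modulo null sequences. There $G$ and the $n^\alpha$ are commuting self-adjoint operators. By Eq. (22), $f\mapsto\boldsymbol\zeta_f$ extends continuously to the form domain of $\mathcal L$, and it annihilates constants. Modulo constants, the functions $g=\mathcal Lf$ are dense in that domain.

Every $\boldsymbol\zeta_f$ therefore lies in the subspace where ${\bf n}^2=1$. It also lies in the range of $G^{1/2}$, so it is orthogonal to $\ker G$. On the subspace defined by these two conditions, $K=G^{-1}-1\ge0$ is self-adjoint and $\mathcal R$ has eigenvalues $\sigma=0,\pm1$. For the corresponding components, Eq. (23) reads
$$
K\boldsymbol\zeta_f^\sigma=\sigma\,\boldsymbol\zeta^\sigma_{\mathcal Lf}.
$$
Because $C_c^\infty(0,\pi)$ is a core for $\mathcal L^{3/2}$, this relation extends to resolvents, and then to all bounded functions of $K$ and $\sigma\mathcal L$. Positivity of $K$ forces $\boldsymbol\zeta^-_f=0$, while $\boldsymbol\zeta_f^0$ has zero frequency.

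Equations (23) and (24) now give $\|\boldsymbol\zeta^+_{(1+\mathcal L)f}\|=\|\mathcal Lf\|$ for real $f$. Put $\tilde\theta(\omega)=\theta(\omega)(1+\omega)/\omega$. By density we conclude that
$$
\|\tilde\theta(K)\boldsymbol\zeta_f\|\to\|\theta(\mathcal L)f\|\tag{25}
$$
for every $f$ allowed in Eq. (21). This is an ordinary limit, since the ultrafilter was arbitrary.

To prove (i), let $q=\pi\kappa/L$ and ${\bf C}=L^{-1/2}[{\bf S}_q,G]$. Then $L^{-1/2}\theta(K){\bf S}_q\Psi=\tilde\theta(K){\bf C}\Psi$, and $\|{\bf C}\|\lesssim1$ by Eq. (21). The operator $L^{-1/2}[H,{\bf S}_q]$ consists of a local hopping term of size $L^{3/2}$ and $N\lesssim L^3$ local terms of size $L^{-3/2}$. Commutators with $X$ preserve this structure, so $\|{\rm ad}^3{\bf C}\|\lesssim L^{3/2}$. The Landau–Kolmogorov inequality [16], applied to matrix elements of $e^{isX}{\bf C}e^{-isX}$, gives $\|{\rm ad}^k{\bf C}\|\lesssim L^{k/2}=o(\ell^k)$ for $k=1,2,3$.

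By Eq. (19) we may thus replace $\Psi$ by $\Phi$. For each $\xi$ we have ${\bf C}\Phi=e^{iq\xi}(\boldsymbol\zeta_{\cos\kappa u}+i\boldsymbol\zeta_{\sin\kappa u})$. Since $H$ and $\Psi$ are real, $S(q,\omega)=S(-q,\omega)$, and averaging over $\pm q$ removes the cross term. Equation (25) then gives Eq. (3).

To prove (ii), note that the left side of Eq. (4) is $\sum_x\|\theta(K){\bf S}_x\Psi\|^2$. Insert the isometry, and keep only admissible $\xi$ and sites with $0<u_x<\pi$. By Eq. (19), replacing $\Psi$ by $\Phi$ changes the square root of the restricted sum by $O(\sqrt L/\ell)\to0$.

Take real orthonormal functions $f_1,\dots,f_p\in C_c^\infty(0,\pi)$. The vectors $L^{-1/2}f_k(u_x)$ are asymptotically orthonormal, and $\theta(K){\bf A}_{f_k}\Phi=\tilde\theta(K)\boldsymbol\zeta_{f_k}+o(1)$. Bessel's inequality and Eq. (25) bound the lower limit of Eq. (4) from below by $\sum_k\|\theta(\mathcal L)f_k\|^2$. The supremum of this sum is ${\rm Tr}\,\theta(\mathcal L)^2$, which is infinite because the spectrum is continuous. This completes the proof. ∎

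Finally, the line shape can be evaluated for small $\kappa$. On $\omega>0$, the measure in Eq. (3) divided by $\kappa^2$ tends to the spectral measure of $u-\pi/2$. Write $\mathcal L/4\omega_0=k^2+\frac14$ and $f_m=\cos u\,\sin^mu$. Differentiation gives
$$
(k^2+\tfrac14)(u-\tfrac\pi2)=-2f_1,\qquad\big[k^2+(m+\tfrac12)^2\big]f_m=(m+1)(m+3)f_{m+2}.
$$
Iterating the second relation and taking the inner product with $f_1$, the spectral measure $d\mu$ of $f_1$ obeys
$$
\int\Big|\frac{\Gamma(\frac34+m+\frac{ik}2)}{\Gamma(\frac34+\frac{ik}2)}\Big|^2d\mu=\frac{m!\,(m+1)!\,\Gamma(m+\frac32)\,\Gamma(\frac32)}{\pi\,\Gamma(m+3)},\qquad m=0,1,2,\dots
$$
Wilson's integral [17], with parameters $\frac34+m,\frac14,\frac34,\frac54$, and the duplication formula show that these conditions are met by
$$
d\mu=\frac\pi4\,k\,(k^2+\tfrac14)\,\frac{\sinh\pi k}{\cosh^2\pi k}\,dk .
$$
They fix all moments in $k^2$, and the solution is unique by Carleman's criterion. Multiplying by $4/(k^2+\frac14)^2$, we obtain, under the hypothesis of (i) and as measures on $\omega>0$,
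$$
\lim_{\kappa\to0}\ \lim_{t/J\to\infty}\frac{S(\pi\kappa/L,\omega)}{\kappa^2L}=\frac\pi{2\omega}\,\frac{\sinh\pi k}{\cosh^2\pi k},\qquad k=\frac12\sqrt{\frac\omega{\omega_0}-1}.\tag{26}
$$
The limit is zero for $0<\omega<\omega_0$.

This line has a square-root onset, total weight $\pi^2/12$, and mean frequency $\varepsilon J/\pi^2\simeq0.243J$. Since $k\le k^2+\frac14$, its weight above a given $k$ is at most ${\rm sech}\,\pi k$. With the numerical values of Ref. [2], $\Delta_H$ corresponds to $k=0.88$. More than 84% of the line therefore lies inside the Haldane gap.

In summary, the in-gap weight found numerically in Ref. [5] does not leave the gap as the hole becomes faster. It grows without bound, on chains of any length, and at small $q$ it takes the parameter-free form of Eqs. (3) and (26). Its energy stays a fraction of $J$ because the spin waves of the cloud have frequencies of order $t/L^3$, and the equilibrium size of the cloud fixes $t/L^3=\varepsilon J/2\pi^2$. They form a continuum because their stiffness vanishes quadratically at the ends of the cloud.

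These results are asymptotic and concern a single hole. Since $L\simeq2.0\,(t/J)^{1/3}$ is only a few sites at the couplings of Ref. [5], we make no quantitative claim for the compound. The theorem does not determine the signal near $q=\pi$, and it does not exclude weight smaller than order $L$ below $\omega_0$. Its predictions, an onset at $0.100J$ independent of $t$ and a collapse of $S(q,\omega)/L$ as a function of $qL$, can be tested by dynamical density matrix renormalization group calculations at large $t/J$.

---

[1] F. D. M. Haldane, Phys. Rev. Lett. **50**, 1153 (1983).

[2] S. R. White and D. A. Huse, Phys. Rev. B **48**, 3844 (1993).

[3] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026); S. Lu, arXiv:2611.11049. The latter proves a gap above $0.0729J$ on even rings of at least 36 sites. Our statements that $\omega_0$ lies inside the gap rest on the numerical value of Ref. [2].

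[4] J. F. DiTusa *et al.*, Phys. Rev. Lett. **73**, 1857 (1994); G. Xu *et al.*, Science **289**, 419 (2000).

[5] E. Dagotto, J. Riera, A. Sandvik, and A. Moreo, Phys. Rev. Lett. **76**, 1731 (1996).

[6] K. Penc and H. Shiba, arXiv:cond-mat/9502085.

[7] C. D. Batista, A. A. Aligia, and J. Eroles, arXiv:cond-mat/9810387; B. Ammon and M. Imada, Phys. Rev. Lett. **85**, 1056 (2000); J. Prokopczyk and J. Herbrych, arXiv:2508.07712; S. Nishimoto, arXiv:2609.11591.

[8] K. Kubo, J. Phys. Soc. Jpn. **51**, 782 (1982); J. Riera, K. Hallberg, and E. Dagotto, arXiv:cond-mat/9609111.

[9] E. L. Nagaev, JETP Lett. **6**, 18 (1967); C. D. Batista *et al.*, arXiv:cond-mat/0008367; W. Koller *et al.*, arXiv:cond-mat/0301350; D. R. Neuber *et al.*, arXiv:cond-mat/0501251. The scaling $L\propto(t/J)^{1/3}$ belongs to this polaron picture and is not claimed as new.

[10] K. Kubo and N. Ohata, J. Phys. Soc. Jpn. **33**, 21 (1972).

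[11] An isotropic hole–spin exchange of order $J$, neglected in Ref. [5], does not change the theorem. It is bounded, has bounded commutators with $X$, obeys the same link estimate in Eq. (21), and contributes $O(L^{-3/2})$ to Eq. (17).

[12] The splitting of S=1 follows I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Phys. Rev. Lett. **59**, 799 (1987). Labeling the spins by their order is the squeezed-chain idea of M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[13] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[14] A. Bensoussan, J.-L. Lions, and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures* (North-Holland, 1978).

[15] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961).

[16] For a function on the real line, $\|h^{(k)}\|_\infty\lesssim\|h\|_\infty^{1-k/3}\|h'''\|_\infty^{k/3}$ for $k=1,2$.

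[17] J. A. Wilson, SIAM J. Math. Anal. **11**, 690 (1980). For positive $a_1,\dots,a_4$,
$$\frac1{2\pi}\int_0^\infty\Big|\frac{\prod_r\Gamma(a_r+is)}{\Gamma(2is)}\Big|^2ds=\frac{\prod_{r<r'}\Gamma(a_r+a_{r'})}{\Gamma(a_1+a_2+a_3+a_4)} .$$
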